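\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\overline{\mathbb{Q}}}
\newcommand{\tG}{\tilde G}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Generic continuous rigidity for rotational groups of odd order in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a combinatorial characterisation of the rigid symmetry-generic frameworks in the Euclidean plane for every rotational group of odd order, with or without a joint at the centre. Rigidity here means the absence of continuous flexes, including those that break the symmetry. It is strictly weaker than infinitesimal rigidity, which was characterised for odd orders below $1000$ by R.~Ikeshita and S.~Tanigawa and by A.~La~Porta and B.~Schulze. We show that such a framework is rigid if and only if its quotient by every subgroup satisfies the sparsity count for forced-symmetric rigidity. In particular, rigidity is a generic property and can be decided in polynomial time. The result covers all plane point groups for which a combinatorial characterisation is possible: for every point group of even order, we show that rigidity is not a generic property, and that it is coNP-hard to decide even on open sets of symmetric realisations.
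\end{abstract}

\noindent\textbf{Keywords}: rigidity; finite flex; rotational symmetry; second-order rigidity; gain graph; sparsity counts.

\section{Introduction}

The basic question about a bar-joint framework is whether it can be deformed continuously without changing the lengths of its bars. For generic frameworks in the plane the answer has two parts. Rigidity is equivalent to infinitesimal rigidity \cite{AR}, and infinitesimal rigidity is decided by a count on the underlying graph \cite{PG,Laman}. Many structures of practical interest are symmetric, and hence not generic, so one would like an answer of the same kind for frameworks that are generic subject to a prescribed symmetry.

The second part has been extended with considerable success. For rotational groups, the existence of a non-trivial infinitesimal motion that keeps the full symmetry is decided by a sparsity count on the group-labelled quotient graph, or ``gain graph'' \cite{MT,JKT,Bernstein}. This is the forced-symmetric problem. Infinitesimal motions that break the symmetry need finer counts. These were found for the reflection group and the rotational groups of order $2$ and $3$ by Schulze and Tanigawa \cite{ST}, and for rotational groups of odd order below $1000$ by Ikeshita and Tanigawa \cite{Ikeshita,IT}. La Porta and Schulze \cite{LS1,LS2} removed the assumption that the group acts freely on the joints, for all of these groups and for the rotational groups of order $4$ and $6$.

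The first part, however, fails under symmetry. A symmetry-generic framework may be rigid without being infinitesimally rigid; a mirror-symmetric $K_{3,3}$ inscribed in a conic is an example \cite{Schulze}. Schulze \cite{Schulze}, following Kangwai, Guest and Fowler \cite{KG,GF}, proved that a fully symmetric infinitesimal flex of a symmetry-generic framework extends to a finite flex. The same holds for a flex that keeps the symmetry of a subgroup, provided that the configuration is a regular point for that subgroup. These are sufficient conditions for flexibility. They give no answer when the symmetry itself lowers the rank of the rigidity matrix and all non-trivial infinitesimal motions break the symmetry.

Here we answer the question of rigidity for all rotational groups $\Gamma$ of odd order. Our main result, Theorem~\ref{thm:main}, states that \emph{a $\Gamma$-generic framework is rigid if and only if, for every subgroup $H$ of $\Gamma$, the quotient of its graph by $H$ satisfies the forced-symmetric count}. For the trivial subgroup this count is Laman's. Thus rigidity depends only on the graph and the group action, and can be tested in polynomial time. Examples show that the intermediate subgroups are needed, and that rigid frameworks with non-trivial infinitesimal motions occur already for five-fold symmetry. One step of the proof also characterises infinitesimal rigidity for all odd orders, as asked for in \cite{LS2}.

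Every other non-trivial point group in the plane has even order. For each such group we construct a symmetric graph that has both rigid and flexible generic realisations, so no condition on the graph can characterise rigidity. We also show that the problem is coNP-hard when the realisations are confined to an open box on which the answer is constant (Theorem~\ref{thm:even}).

We use several established ideas. The passage from rigidity to edge slopes, and the study of collapsed edges, come from the theory of parallel drawings and direction networks \cite{Whiteley,StreinuTheran,MT}. Second-order rigidity is due to Connelly \cite{Connelly}. In the even order case we use the averaging of two equivalent frameworks (see \cite{CW}). The main new step is Proposition~\ref{prop:second}, a second-order obstruction that holds in every tight gain graph.

Section~\ref{sec:rig} fixes notation, and Section~\ref{sec:gain} introduces the counts and describes the motions of sparse gain graphs. Section~\ref{sec:circuits} shows that every circuit of the count gives rise to an infinitesimally rigid subframework, and Section~\ref{sec:second} proves the second-order obstruction. The two are combined in Section~\ref{sec:bodies}, and the characterisation is deduced in Section~\ref{sec:final}. Section~\ref{sec:even} deals with groups of even order.

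\section{Rigidity of symmetric frameworks}\label{sec:rig}

A \emph{framework} $(\tG,p)$ consists of a finite simple graph $\tG$ and an injective map $p:V(\tG)\to\mathbb{R}^2$. It is \emph{rigid} if every configuration near $p$ with the same edge lengths is congruent to $p$. Otherwise it is \emph{flexible}, and then it has a \emph{flex}, that is, a continuous motion that keeps the edge lengths but not all distances \cite{AR}. Let a finite group $\Gamma\le O(2)$ act on $\tG$ by automorphisms. The framework is \emph{$\Gamma$-symmetric} if $p_{gv}=gp_v$ for all $g$ and $v$. A vertex is \emph{free} if its stabiliser is trivial.

Until Section~\ref{sec:even}, $\Gamma$ is the rotational group of odd order $k\ge3$, which we identify with the group of $k$-th roots of unity. All vertices are then free, except possibly for one \emph{fixed vertex} $v_0$ at the origin. We assume that there is a free vertex. The framework is \emph{$\Gamma$-generic} if the coordinates of a set of representatives for the free vertex orbits are algebraically independent over $\mathbb{Q}$. This is stronger than the maximum rank condition used in \cite{LS2}, which controls only first-order behaviour. \emph{Until Section~\ref{sec:even}, $p$ is $\Gamma$-generic.} Since $k$ is odd, no three points of $p(V(\tG))\cup\{0\}$ are collinear.

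We give the point $(p^1,p^2)$ the coordinates $(z,w)=(p^1+ip^2,p^1-ip^2)$, and we also allow complex configurations, in which $z$ and $w$ are unrelated. The group acts by $g(z,w)=(gz,g^{-1}w)$ and preserves the form $\gp{(z,w),(z',w')}=zw'+wz'$. For an ordered pair of vertices $e=uv$, put
\[
x_e=z_u-z_v,\qquad y_e=w_u-w_v,\qquad t_e=x_e/y_e.
\]
The squared length of $e$ is $x_ey_e$, and we call $t_e$ its \emph{slope}. These quantities are evaluated at $p$ unless another configuration is named.

A \emph{velocity field} is a map $m=(\xi,\eta):V(\tG)\to\CC^2$. We put $\xi_e=\xi_u-\xi_v$ and $\eta_e=\eta_u-\eta_v$. The \emph{rigidity matrix} $R=R(p)$ is given by
\[
(Rm)_e=y_e\xi_e+x_e\eta_e=y_e(\xi_e+t_e\eta_e),
\]
and $p+m$ has the same squared edge lengths as $p$ if and only if $(Rm)_e=-\xi_e\eta_e$ for all edges $e$. The elements of $\ker R$ are the \emph{infinitesimal motions}. The \emph{trivial motions} are the maps
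\begin{equation}\label{eq:trivial}
\mu(z,w)=(\phi z+a,\,-\phi w+b),\qquad \phi,a,b\in\CC,
\end{equation}
and each is determined by its values at two distinct real points. A framework is \emph{infinitesimally rigid} if it has only trivial infinitesimal motions. If $v_0$ exists, we pin it: all configurations and velocity fields vanish at $v_0$. This loses nothing, as we may apply a translation.

We call a framework \emph{$\CC$-rigid} if every complex configuration near $p$ with the same squared edge lengths has the same squared distance for every pair of vertices. Infinitesimal rigidity implies $\CC$-rigidity, by the implicit function theorem, and $\CC$-rigidity implies rigidity. The next lemma is the complex form of the second-order test of \cite{Connelly}.

\begin{lemma}\label{lem:secondorder}
Suppose that $(\tG,p)$ is not $\CC$-rigid, and let $\mathcal N$ be a complement to the trivial motions in the space of velocity fields. Then $\mathcal N$ contains an infinitesimal motion $m\ne0$ such that $(\xi_e\eta_e)_e$ lies in the image of $R$.
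\end{lemma}

\begin{proof}
By the inverse function theorem, every configuration near $p$ is the image under a complex isometry of some $p+m$ with $m\in\mathcal N$ small. Hence there are non-zero $m^j\in\mathcal N$ with $m^j\to0$ and $(Rm^j)_e=-\xi^j_e\eta^j_e$. Any limit point of $m^j/\|m^j\|$ has the required properties.
\end{proof}

For a subgroup $H\le\Gamma$ and an $H$-symmetric configuration $q$, let $R_H(q)$ be the restriction of $R(q)$ to the $H$-invariant velocity fields. The constant rank theorem gives the following criterion.

\begin{lemma}[\cite{Schulze}]\label{lem:regular}
Suppose that $\rank R_H(q)\le\rank R_H(p)$ for all real $H$-symmetric $q$ near $p$, and that $\ker R_H(p)$ contains a non-trivial motion. Then $(\tG,p)$ has a flex through $H$-symmetric configurations.
\end{lemma}

Let $\tau$ be the character $\tau(g)=g$ of $\Gamma$. For a character $\chi$, let $U^\chi$ be the space of velocity fields with $m(gv)=\chi(g)\,g\,m(v)$ for all $g$ and $v$. The space of all velocity fields is the direct sum of the $U^\chi$. For $m\in U^\chi$ we have $(Rm)_{ge}=\chi(g)(Rm)_e$, so $R$ is block-diagonal with respect to this decomposition \cite{ST}. An infinitesimal motion in $U^\chi$ is a \emph{$\chi$-motion}. The space $U^1$ is also the space of symmetric complex configurations. Put
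\[
T=\{1\}\ \text{ if $v_0$ exists},\qquad T=\{1,\tau,\tau^{-1}\}\ \text{ otherwise}.
\]
The trivial $\chi$-motions form a line if $\chi\in T$, and are zero otherwise.

All fields of definition below are countable subfields of $\CC$ containing $\QQ$. Suppose that a subspace of dimension $d$ is defined over $\KK$. A point of it is \emph{generic over $\KK$} if its coordinates have transcendence degree $d$ over $\KK$. A polynomial over $\KK$ that vanishes at such a point vanishes on the whole subspace. Note that $p$ is a generic point of $U^1$ over $\QQ$.

\section{Gain graphs}\label{sec:gain}

The \emph{gain graph} $G=\tG/\Gamma$ has one vertex for each orbit of free vertices and one edge for each orbit of edges. We write $n$ for its number of vertices. Once representatives for the vertex orbits are chosen, the orbit of the edge $\{u,gv\}$ is directed from $u$ to $v$ and has \emph{gain} $g$. In contrast to \cite{LS2}, we do not make $v_0$ a vertex of $G$. An orbit of edges at $v_0$ is called a \emph{spoke}, and has only one end-vertex. We choose an oriented edge in each orbit $e$, and use it to define $x_e,y_e,t_e,\xi_e,\eta_e$ and the row of $e$ in $R$.

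\subsection{Gain sparsity}

For $F\subseteq E(G)$, let $V(F)$ be the set of end-vertices of $F$. Suppose that $F$ is connected, and consider the subgraph of $\tG$ lying over it. A \emph{sheet} of $F$ is a connected component of the graph induced on the free vertices of this subgraph, together with $v_0$ and the edges to $v_0$ if $F$ has a spoke. The group $\Gamma$ permutes the sheets transitively. Their stabiliser $\gp F$ is the group generated by the gains of the closed walks in $F$. We call $F$ \emph{balanced} if $\gp F$ is trivial and $F$ has no spoke. For arbitrary $F$, let $r(F)$ be $|V(F)|$ minus the number of balanced components of $F$. This is the rank function of the frame matroid of $G$.

\begin{definition}
A set $F\subseteq E(G)$ is \emph{sparse} if $|F'|\le2r(F')-1$ for all non-empty $F'\subseteq F$. It is \emph{tight} if, in addition, $|F|=2r(F)-1$. A \emph{circuit} is a minimal set that is not sparse.
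\end{definition}

Thus a connected subset $F'$ of a sparse set has at most $2|V(F')|-3$ edges if it is balanced, and at most $2|V(F')|-1$ edges otherwise. Tight sets and circuits are connected, and a circuit $C$ has $2r(C)$ edges.

The same definitions apply to $\tG/H$ for every subgroup $H$. The vertex $v_0$ keeps its special role even when $H$ is trivial. Let $n_H$ be the number of vertices of $\tG/H$. Let $d_H$ be the dimension of the space of $H$-invariant trivial motions, so $d_H=3$ if $H$ is trivial and there is no fixed vertex, and $d_H=1$ otherwise.

\begin{definition}
The graph $\tG$ satisfies the \emph{$H$-count} if $\tG/H$ contains a sparse set of $2n_H-d_H$ edges.
\end{definition}

For the trivial subgroup, this says that $\tG$ has a spanning Laman subgraph. For the other subgroups it is the count for forced-symmetric rigidity of \cite{MT,JKT,LS1}.

We say that a character $\chi$ is \emph{special} for a connected set $F$ if $\chi=1$ on $\gp F$, or if $F$ has no spoke and $\chi$ agrees with $\tau$ or with $\tau^{-1}$ on $\gp F$. By \eqref{eq:trivial}, this happens exactly when some non-zero trivial motion of a sheet extends to an element of $U^\chi$.

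\subsection{Motions of a sparse gain graph}

An edge $e$ is \emph{stationary} for a velocity field if $\xi_e=\eta_e=0$. For a subspace $U\le U^\chi$, let $U_F$ consist of the elements of $U$ for which all edges of $F$ are stationary. Call a connected set $F$ \emph{$\chi$-translational} if it is unbalanced, has no spoke, and $\chi$ agrees with $\tau$ or with $\tau^{-1}$ on $\gp F$. It cannot agree with both, since $k$ is odd.

An element of $U^\chi_F$ is constant on each sheet of each component of $F$. This constant has two degrees of freedom if the component is balanced, one if it is $\chi$-translational, and none otherwise. Hence $\dim U^\chi_F$ equals $2n-2r(F)$ plus the number of $\chi$-translational components. In particular, $\dim U^1_F=2n-2r(F)$. Moreover,
\begin{equation}\label{eq:flat}
\dim U^\chi_F+|F|\le2n\qquad\text{for every sparse }F,
\end{equation}
with equality if and only if all components of $F$ are tight and $\chi$-translational.

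\begin{lemma}\label{lem:dim}
Let $U\le U^\chi$ be defined over $\KK$, let $A\subseteq E(G)$, and let $s\in\CC^A$. Let $S\le U$ be a subspace on which $\xi_e+s_e\eta_e=0$ for all $e\in A$, and let $Y$ be the set of edges in $A$ that are stationary for all elements of $S$. Then
\[
\dim S+\trdeg_\KK\KK(s)\le\dim U_Y+|Y|.
\]
If equality holds, then $S$ contains a generic point of $U_Y$ over $\KK$.
\end{lemma}

\begin{proof}
Let $m$ be a generic point of $S$ over a field of definition that contains $\KK(s)$. Then $\trdeg_\KK\KK(s,m)$ is at least the left-hand side. For $e\in A\setminus Y$ we have $\eta_e\ne0$, and so $s_e\in\KK(m)$. Hence $\trdeg_\KK\KK(s,m)\le\trdeg_\KK\KK(m)+|Y|$. Both assertions follow, because $m\in U_Y$.
\end{proof}

By a $\chi$-motion of $F\subseteq E(G)$ we mean a $\chi$-motion of the subframework lying over $F$. The equivalence in part (i) of the next result is known \cite{MT,JKT,Bernstein}. We include a proof because it also gives the other statements.

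\begin{proposition}\label{prop:sparse}
Let $F\subseteq E(G)$, and let $\chi$ be a character.
\begin{itemize}
\item[(i)] $F$ is sparse if and only if its rows are linearly independent on $U^1$. In this case its slopes are algebraically independent. This also holds for the trivial group.
\item[(ii)] If $F$ is sparse, then its rows are linearly independent on $U^\chi$.
\item[(iii)] If $F$ is tight and unbalanced, then its $\chi$-motions form a line. A non-zero $\chi$-motion of $F$ vanishes at no free vertex, and every component of its set of stationary edges is tight and $\chi$-translational.
\end{itemize}
\end{proposition}

\begin{proof}
The rows of a non-empty set $F'$ vanish on $U^1_{F'}$ and on the rotation $(z,-w)\notin U^1_{F'}$, so their rank on $U^1$ is at most $2r(F')-1$. Hence independent sets are sparse.

Now let $F$ be sparse, and let $s\in\CC^F$ be algebraically independent. The solutions of $x_e=s_ey_e$ $(e\in F)$ in $U^1$ form a space of dimension at least $2n-|F|$. Lemma~\ref{lem:dim} gives $2r(Y)\le|Y|$, so $Y=\emptyset$. Thus some symmetric configuration has slopes $s$, and therefore the slopes of the generic configuration $p$ are algebraically independent.

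Next apply Lemma~\ref{lem:dim} to the space $S\le U^\chi$ defined by the rows of $F$. With \eqref{eq:flat} we obtain
\[
2n\le\dim S+|F|\le\dim U^\chi_Y+|Y|\le2n.
\]
This proves (ii) and completes (i). For (iii) we may assume that $V(F)=V(G)$, so $\dim S=1$. Equality in \eqref{eq:flat} describes the components of $Y$. Equality in Lemma~\ref{lem:dim} shows that $S$ is spanned by a generic point of $U^\chi_Y$, and such a point vanishes at no free vertex.
\end{proof}

By (i), the sparse sets are the independent sets of a matroid, and the sheets of a balanced tight set are infinitesimally rigid.

For a sparse set $A$, let $\mathcal P(A)$ be the space of all $q\in U^1$ with $x_e(q)=t_ey_e(q)$ for $e\in A$. These are the symmetric parallel drawings of $A$. The map $(z,w)\mapsto(z,-w)$ turns them into infinitesimal motions, so $\dim\mathcal P(A)=2n-|A|$. Comparing transcendence degrees, we see that $p$ is a generic point of $\mathcal P(A)$ over $\QQ(t_e:e\in A)$.

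\begin{lemma}\label{lem:collapse}
Let $A$ be sparse and $f\in A$. The set $Y$ of edges $e\in A$ for which $y_e$ is proportional to $y_f$ on $\mathcal P(A)$ is tight. The hyperplane $S=\{q\in\mathcal P(A):y_f(q)=0\}$ is defined over $\QQ(t_e:e\in A-f)$, and it contains a generic point of $U^1_Y$ over $\QQ$.
\end{lemma}

\begin{proof}
The space $S$ is defined by $x_f=y_f=0$ and the equations of $A-f$. Its stationary edges in $A$ are those of $Y$. Lemma~\ref{lem:dim} gives $2n-1\le2n-2r(Y)+|Y|$, and equality holds because $Y$ is sparse and non-empty.
\end{proof}

\section{A circuit lifts to a rigid framework}\label{sec:circuits}

A \emph{lift} of $F\subseteq E(G)$ is a subgraph of $\tG$ formed by one edge from each orbit in $F$. We say that a circuit \emph{unfolds} if it has a lift with $\nu$ vertices and at least $2\nu-2$ edges, for some $\nu$. Balanced circuits unfold. So do the circuits that become balanced when one vertex is split in two, which are called near-balanced in \cite{IT}. The rows of such a lift are dependent. By Proposition~\ref{prop:sparse}(i), they become independent when one edge is deleted, so the lift is infinitesimally rigid.

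\begin{theorem}\label{thm:circuit}
If a circuit $C$ does not unfold, then $\gp C$ is non-trivial and the sheets of $C$ are infinitesimally rigid.
\end{theorem}

In this section we may assume that $\tG$ is complete. Fix a character $\chi$. For a trivial motion $\mu$ with parameters $(\phi,a,b)$ as in \eqref{eq:trivial}, let $g*\mu$ be the trivial motion with parameters $\chi(g)(\phi,ga,g^{-1}b)$. If $m\in U^\chi$ agrees with $\mu$ at $u$, then it agrees with $g*\mu$ at $gu$. We deduce the theorem from the following statement.

\begin{proposition}\label{prop:lift}
Every $\chi$-motion of a circuit $C$ agrees with a trivial motion on some lift of $C$.
\end{proposition}

This is clear if $C$ is balanced or the motion is zero. So let $C$ be an unbalanced circuit, which we may assume to span all $n$ vertices, and let $m\ne0$ be a $\chi$-motion of $C$. Then $|C|=2n$. For each $e\in C$ the set $C-e$ is tight and unbalanced and spans all vertices. By Proposition~\ref{prop:sparse}(iii), $m$ spans its space of $\chi$-motions and vanishes at no free vertex.

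\subsection{Circuits with one vertex}

The equation of a loop with gain $g$ at $v$ is
\begin{equation}\label{eq:loop}
(1-\chi(g)g)\,w_v\xi_v=(g-\chi(g))\,z_v\eta_v .
\end{equation}
Its two constants are not both zero, since $g^2\ne1$. For two loops we are led to an equation of the type solved by Myerson \cite{Myerson}, which for odd orders has a short direct solution.

\begin{lemma}\label{lem:one}
If $n=1$, then $m$ is trivial on each sheet of $C$.
\end{lemma}

\begin{proof}
It suffices to show that $\chi$ is special for $C$. If $C$ consists of a loop and a spoke, then \eqref{eq:loop} is proportional to $w_v\xi_v+z_v\eta_v=0$. Hence $(1+g)(1-\chi(g))=0$, and $\chi(g)=1$.

Otherwise $C$ consists of two loops with gains $g,h\ne1$, where $h\ne g^{\pm1}$. Choose $k$-th roots of unity with $g=\alpha^2$, $h=\beta^2$, $\chi(g)=\gamma^2$ and $\chi(h)=\delta^2$. Write $[u]=u-u^{-1}$ and $\{u\}=u+u^{-1}$. The two loop equations are proportional, which means that
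\[
[\alpha\gamma][\beta/\delta]=[\beta\delta][\alpha/\gamma].
\]
If both sides vanish, then $\alpha\gamma=\beta\delta=1$ or $\alpha/\gamma=\beta/\delta=1$, since $g,h\ne1$. So $\chi$ agrees with $\tau^{-1}$ or $\tau$ on $\gp C$.

If not, apply the automorphism of the $k$-th cyclotomic field that squares each $k$-th root of unity. As $[u^2]=[u]\{u\}$, we obtain $\{\alpha\gamma\}\{\beta/\delta\}=\{\beta\delta\}\{\alpha/\gamma\}$. Adding and subtracting the two equations gives
\[
\{\alpha\beta\gamma/\delta\}=\{\alpha\beta\delta/\gamma\},\qquad \{\alpha\gamma\delta/\beta\}=\{\beta\gamma\delta/\alpha\}.
\]
Now $\{u\}=\{u'\}$ only if $u'=u^{\pm1}$. Since $gh\ne1$, the first equation gives $\gamma=\delta$. Since $g\ne h$, the second gives $\gamma\delta=1$. Hence $\chi(g)=\chi(h)=1$.
\end{proof}

\subsection{A vertex with three edges}

Let $n\ge2$, and let $v$ be a free vertex, which we identify with its orbit. We say that $m$ is \emph{trivial around $v$} if it agrees with one trivial motion at $v$ and at all neighbours of $v$ along edges over $C$. Let $u_1,\dots,u_d$ be those neighbours that lie outside the orbit of $v$, with positions $p_i$ and velocities $m_i$. Let $\KK_v$ be the field generated over $\QQ$ by the positions of the other orbits. Then $p_v$ is generic over $\KK_v$. Define a quadratic form on $\CC^d$ by
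\[
Q_m(\omega)=\sum_{i<j}\omega_i\omega_j\gp{p_i-p_j,m_i-m_j}
=\Big(\sum_i\omega_i\Big)\sum_i\omega_i\gp{p_i,m_i}-\Big\langle\sum_i\omega_ip_i,\sum_i\omega_im_i\Big\rangle .
\]
If $\sum\omega_i(p_i-p_v)=0$, the last expression equals $(\sum\omega_i)\sum\omega_i\gp{p_i-p_v,m_i-m_v}$. Hence
\begin{equation}\label{eq:Q}
Q_m(\omega)=0\qquad\text{whenever }\sum_i\omega_i(p_i-p_v)=0.
\end{equation}

\begin{lemma}\label{lem:three}
Suppose that the edges of $C$ at $v$ are either three non-loop edges, or a loop and two edges that are neither loops nor spokes. Then $m$ is trivial around $v$.
\end{lemma}

\begin{proof}
The set $C-v$ has $2n-3$ edges, so it is tight and unbalanced and spans the other $n-1$ vertices. By Proposition~\ref{prop:sparse}(iii), we may scale $m$ so that the $m_i$ are defined over $\KK_v$.

In the first case, the barycentric coordinates of $p_v$ with respect to $p_1,p_2,p_3$ are a generic point of the projective plane over $\KK_v$. By \eqref{eq:Q}, $Q_m=0$. Thus $m$ is trivial on the triangle $u_1u_2u_3$, and hence around $v$.

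In the second case, let $g$ be the gain of the loop. Write $m_1=\mu(p_1)$ and $m_2=\mu(p_2)+\varepsilon(p_2-p_1)$, where $\mu$ is a trivial motion, and $\mu$ and $\varepsilon$ are defined over $\KK_v$. The three edges give three inhomogeneous linear equations for $m_v$. They are consistent, so their augmented determinant vanishes identically in $p_v$. Evaluate it at a general point of the line through $p_1$ and $p_2$. There the two non-loop equations have proportional coefficient vectors. The coefficient vector of \eqref{eq:loop} is independent of them, because the line is real and misses the origin. So the two non-loop equations are equivalent at that point, which forces $\varepsilon=0$.

It follows that $m_v=\mu(p_v)$. Substituting this in \eqref{eq:loop} and comparing the coefficients of $z_vw_v$, $w_v$ and $z_v$, we obtain
\[
\phi(1+g)(1-\chi(g))=a(1-\chi(g)g)=b(g-\chi(g))=0.
\]
Thus $g*\mu=\mu$, and $m$ also agrees with $\mu$ at $gv$ and $g^{-1}v$.
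\end{proof}

\subsection{A vertex with four edges}

\begin{lemma}\label{lem:four}
Suppose that $C$ is $4$-regular and has no spoke, and that $v$ has no loop. Then $m$ is trivial around $v$.
\end{lemma}

\begin{proof}
Let $A=C-v$ and $\KK=\QQ(t_e:e\in A)$. We regard $A$ as an edge set on the other $n-1$ vertices. Its space $W$ of $\chi$-motions has dimension $2$ and is defined over $\KK$. If some non-zero $m'\in W$ is trivial on $u_1,\dots,u_4$, then it extends to a $\chi$-motion of $C$ that is trivial around $v$, and we are done. So assume, for a contradiction, that there is no such $m'$. Then $m'\mapsto Q_{m'}$ is injective on $W$.

Let $\omega^0$ be the affine dependency of $p_1,\dots,p_4$. All its entries are non-zero, and we normalise it by $\omega^0_1=1$. We have $Q_{m'}(\omega+\lambda\omega^0)=Q_{m'}(\omega)+\lambda L_{m'}(\omega)$, where
\[
L_{m'}(\omega)=\Big(\sum_i\omega_i\Big)\sum_i\omega^0_i\gp{p_i,m'_i}-\Big\langle\sum_i\omega_ip_i,\sum_i\omega^0_im'_i\Big\rangle .
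\]

\medskip\noindent\textbf{Claim 1:} \emph{For all $m'\in W$, we have $\sum\omega^0_im'_i=0$ and $\sum\omega^0_i\gp{p_i,m'_i}=0$.}

\smallskip
We must show that $L_{m'}=0$. Let $Q_1,Q_2$ and $L_1,L_2$ be the forms belonging to a basis of $W$ over $\KK$. The plane in \eqref{eq:Q} contains $\omega^0$, so both $Q_m$ and $L_m$ vanish on it. It also contains a point of $\CC^4$ that is generic over $\KK_v$. Hence $Q_1L_2=Q_2L_1$ as polynomials.

If $L_1$ and $L_2$ span a line, then some non-zero $m'$ has $L_{m'}=0$, and hence $Q_{m'}=0$, which is excluded. If they are independent, then $Q_1=\ell L_1$ and $Q_2=\ell L_2$ for a linear form $\ell\ne0$. As $Q_1,Q_2$ have no square terms, no variable of $\ell$ occurs in $L_1$ or $L_2$. These two forms vanish at $\omega^0$, so together they involve at least three variables. Thus $\ell$ involves only one, say $\omega_1$. Then all of $W$ is trivial on the triangle $u_2u_3u_4$, and extends to $\chi$-motions of $C-vu_1$. This contradicts Proposition~\ref{prop:sparse}(iii), and proves the claim.

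\medskip\noindent\textbf{Claim 2:} \emph{The vector $\omega^0$ is not algebraic, and no proper non-empty subset of its entries sums to zero.}

\smallskip
Suppose first that $u_i=g_iu$ for all $i$. By $4$-regularity, $n=2$ and $A=\emptyset$, so $m'(u)$ is arbitrary. By Claim~1, the vector $(\omega^0_i\chi(g_i))_i$ is then an affine dependency of the $p_i$. Hence $\chi(g_i)$ does not depend on $i$. The choice $m'(u)=(z_u,-w_u)$ is now trivial on $u_1,\dots,u_4$, a contradiction.

So some orbit contains exactly one or two of the $u_i$. If $\omega^0$ were algebraic, the relation $\sum\omega^0_ip_i=0$ would hold for each orbit separately. This is impossible, since no $p_i$ is the origin and no two are collinear with it. Finally, if $\omega^0_1+\omega^0_2=0$, say, then $\omega^0=(1,-1,c,-c)$ with
\[
-c=\frac{z_1-z_2}{z_3-z_4}=\frac{w_1-w_2}{w_3-w_4}.
\]
The $z$-coordinates are algebraically independent of the $w$-coordinates, so $c$ would be algebraic. This proves the claim.

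\medskip\noindent\textbf{Claim 3:} \emph{The vector $\omega^0$ is defined over $\KK$.}

\smallskip
Let $Z\le\CC^4$ be spanned by $(1,1,1,1)$ and by the vectors $(\xi'_i)_i$ and $(\eta'_i)_i$ for $m'\in W$. It is defined over $\KK$ and is orthogonal to $\omega^0$, so it suffices to show that $\dim Z=3$. If not, there is a non-constant $\zeta\in\CC^4$ such that $m'_i=\zeta_ic+c'$, where $c,c'\in\CC^2$ depend linearly on $m'$. The map $m'\mapsto c$ is injective by our assumption, and hence surjective. Claim~1 now shows that $(\omega^0_i\zeta_i)_i$ is an affine dependency of the $p_i$. So $\zeta$ is constant, a contradiction. This proves the claim.

\medskip
Since $p$ is generic in $\mathcal P(A)$ over $\KK$, we have $\sum\omega^0_iq(u_i)=0$ for all $q\in\mathcal P(A)$. Fix $f\in A$, take $Y$ and $S$ from Lemma~\ref{lem:collapse}, and let $q\in S$ be generic in $U^1_Y$. If the four points $q(u_i)$ coincide, then either $Y$ is balanced and the $u_i$ lie in one sheet of $Y$, or $Y$ is unbalanced and they all lie over $V(Y)$. In both cases $Y$ and three of the edges at $v$ form a proper subset of $C$ that is not sparse, which is impossible. By Claim~2, the $q(u_i)$ do not take exactly two values either.

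The image of $q$ consists of generic orbits and possibly the origin, so it has no three distinct collinear points. Hence $\omega^0$ is the only normalised affine dependency that holds on all of $S$. It is therefore defined over $\QQ(t_e:e\in A-f)$. This is true for every $f\in A$, and the slopes are algebraically independent. So $\omega^0$ is algebraic, contradicting Claim~2.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
We use induction on $n$, starting from Lemma~\ref{lem:one}. For $n\ge2$, every vertex $v$ is incident with at least three edges, because $C-v$ is sparse. A loop adds $2$ to the degree, and the degrees sum to $4n$ minus the number of spokes. So either some vertex has exactly three edges and no loop, or $C$ is $4$-regular and has no spoke.

In the second case, $m$ is trivial around every vertex by Lemmas~\ref{lem:three} and~\ref{lem:four}. The trivial motions at adjacent vertices agree at two points, and so are equal. Hence $m$ is trivial on a sheet, and a sheet contains a lift.

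In the first case, $m$ agrees with a trivial motion $\mu$ on $v,u_1,u_2,u_3$. Let $D$ be the set of orbits in $C$ that contain an edge at both ends of which $m=\mu$. It contains the three edges at $v$. Let $e$ be the orbit of a pair $u_iu_j$. If $e\in C$, then $e\in D$. Otherwise $C-v+e$ contains a circuit $C'$ through $e$. By induction, $m$ agrees with a trivial motion on a lift of $C'$. Applying an element of $\Gamma$, we may assume that this lift contains $u_iu_j$. Then the trivial motion is $\mu$, and $C'-e\subseteq D$.

In either event, the row of $e$ on $U^1$ is spanned by the rows of $D-v$. The self-stress of the complete graph on $v,u_1,u_2,u_3$ is non-zero on every edge, so the rows of $D$ are dependent on $U^1$. Hence $D=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
The circuit $C$ is unbalanced, with $n$ vertices and $2n$ edges, and every lift has at least $n+2$ vertices. In particular $\gp C$ is non-trivial, as otherwise a sheet would be a lift with $n+1$ vertices. An infinitesimal motion of one sheet extends by zero to the others, and is then a sum of $\chi$-motions. So it suffices to show that every $\chi$-motion $m$ of $C$ is trivial on a sheet, and hence on all sheets.

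Take $\mu$ from Proposition~\ref{prop:lift}, and let $X$ be the set of vertices at which $m=\mu$. Suppose that $g*\mu=\mu$ whenever $X$ contains free vertices $u$ and $gu$. Let $u\in X$ be free, and let $uu'$ be an edge over $C$. For some $g$ both $gu$ and $gu'$ lie in $X$. Then $g*\mu=\mu$, and so $u'\in X$. Thus $X$ contains a sheet, as required.

It remains to exclude a pair $u,gu\in X$ with $g*\mu\ne\mu$. The equation $\mu(gp_u)=\chi(g)g\mu(p_u)$ reads
\begin{equation}\label{eq:pair}
\phi z_u(1-\chi(g))=a(\chi(g)-g^{-1}),\qquad -\phi w_u(1-\chi(g))=b(\chi(g)-g).
\end{equation}
If $\phi(1-\chi(g))=0$, then these equations give $g*\mu=\mu$. So $\phi$, $a$, $b$ and $1-\chi(g)$ are non-zero. It follows that $v_0\notin X$, and that no element $h\ne1$ fixes $\mu$. Hence the same conclusions apply to every pair of vertices of $X$ in a common orbit. By \eqref{eq:pair}, $z_u$ is an algebraic multiple of $a/\phi$, so all such pairs lie in one orbit. Moreover,
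\[
\frac{1-g^{-1}}{1-\chi(g)}=1+\frac{\phi z_u}{a},\qquad \frac{1-g}{1-\chi(g)}=1-\frac{\phi w_u}{b}.
\]
The second left-hand side is $-g$ times the first, so $u$ determines $g$. Therefore $|X|\le n+1$. This is a contradiction, as $X$ contains the vertices of a lift.
\end{proof}

\section{Motions that are blocked at second order}\label{sec:second}

The next result will show that a symmetry-breaking motion cannot translate two separate symmetric bodies without failing at second order. The idea is to vary the slopes inside the bodies. This changes the lengths of the edges between them, but changes neither the motion nor the stress that tests it.

\begin{proposition}\label{prop:second}
Let $N$ be tight and unbalanced, and let $m=(\xi,\eta)$ be a non-zero $\chi$-motion of $N$. Suppose that $m'\in U^{\chi^2}$ satisfies $(Rm')_e=\xi_e\eta_e$ for all $e\in N$. Then at most one component of the set of stationary edges of $m$ contains a vertex at which $m'$ vanishes.
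\end{proposition}

\begin{proof}
Suppose that $Y_1$ and $Y_2$ are two such components. They are tight and unbalanced, and $m'$ is a $\chi^2$-motion of each. By Proposition~\ref{prop:sparse}(iii), $m'$ vanishes on $V(Y_1)\cup V(Y_2)$. We may assume that $N$ is a minimal tight set containing $Y_1\cup Y_2$, and that $V(N)=V(G)$. Let $A=N\setminus(Y_1\cup Y_2)$. Note that
\begin{equation}\label{eq:disjoint}
\text{no unbalanced tight subset of $A$ shares a vertex with $Y_1$,}
\end{equation}
since the union of the two sets would not be sparse. Let $U\le U^{\chi^2}$ consist of the velocity fields that vanish on $V(Y_1)\cup V(Y_2)$. Counting edges gives $\dim U=|A|-1$, and $U_A=0$ since $N$ is connected.

\medskip\noindent\textbf{Claim 1:} \emph{If $X\subsetneq A$, then $\dim U_X+|X|\le|A|-1$.}

\smallskip
Consider a component of the graph $(V(N),X\cup Y_1\cup Y_2)$ with $\nu$ vertices outside $V(Y_1)\cup V(Y_2)$. We show that it contributes at most $2\nu$ to the left-hand side. If it contains neither $Y_1$ nor $Y_2$, this is \eqref{eq:flat}. Otherwise it contributes nothing to $\dim U_X$. If it contains just one of them, it has at most $2\nu$ edges of $X$ by sparsity. If it contains both, it is not tight by the minimality of $N$, and the same bound holds. This proves the claim.

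\medskip\noindent\textbf{Claim 2:} \emph{If $s\in\CC^A$ has transcendence degree at least $|A|-1$, then the equations $\xi''_e+s_e\eta''_e=0$ $(e\in A)$ have no non-zero solution $m''\in U$.}

\smallskip
Let $X\subseteq A$ be the set of stationary edges of a non-zero solution. Lemma~\ref{lem:dim} gives $|A|\le\dim U_X+|X|$. So $X=A$ by Claim~1, whereas $U_A=0$. This proves the claim.

\medskip
Choose $f\in A$ incident with a vertex of $Y_1$. It is not stationary for $m$. Let $F$ be the set of $e\in A$ with $y_e$ proportional to $y_f$ on $\mathcal P(A)$. By Lemma~\ref{lem:collapse} and \eqref{eq:disjoint}, $F$ is tight and balanced. We choose the representatives of its edges in one sheet $\tilde F$. This sheet is infinitesimally rigid, so
\begin{equation}\label{eq:rot}
\xi_e=\phi x_e,\qquad \eta_e=-\phi y_e\qquad(e\in F)
\end{equation}
for some $\phi\ne0$.

Let $\KK=\QQ(t_e:e\in A)$. By Claim~2, the map $\Lambda:U\to\CC^A$ given by $(\Lambda m'')_e=\xi''_e+t_e\eta''_e$ is injective. So its image is a hyperplane, with a normal vector $\kappa\in\KK^A$. The motion $m$ spans the space of solutions in $U^\chi_{Y_1\cup Y_2}$ of the equations of $A$, so after scaling $m$ and $m'$ we may assume that $m$ is defined over $\KK$. Since $(\Lambda m')_e=\xi_e\eta_e/y_e$, we have
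\[
\sum_{e\in A}\frac{\kappa_e\xi_e\eta_e}{y_e}=0.
\]
The numerators lie in $\KK$, and $p$ is generic in $\mathcal P(A)$ over $\KK$. Hence this is an identity of rational functions on $\mathcal P(A)$. Its terms with a pole along $y_f=0$ are those of $F$, and so these terms sum to zero. By \eqref{eq:rot},
\[
\sum_{e\in F}\kappa_ex_e=0.
\]
Therefore some $m''\in U$ has $(\Lambda m'')_e=x_e$ on $F$ and $(\Lambda m'')_e=0$ on $A\setminus F$. The difference between $m''$ and the velocity field $(z,0)$ is an infinitesimal motion of $\tilde F$. So, for some $\lambda\in\CC$,
\begin{equation}\label{eq:similar}
\xi''_e=(1+\lambda)x_e,\qquad\eta''_e=-\lambda y_e
\end{equation}
for all pairs $e$ of vertices of $\tilde F$. In particular, $m''$ vanishes at no more than one vertex of $F$.

\medskip\noindent\textbf{Case 1:} $\lambda\notin\{0,-1\}$.

\smallskip
Put $s_e=t_e(1+\lambda)/\lambda$ on $F$ and $s_e=t_e$ on $A\setminus F$. Then $\KK\subseteq\QQ(s,\lambda)$, so $s$ has transcendence degree at least $|A|-1$. Now $m''$ contradicts Claim~2.

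\medskip\noindent\textbf{Case 2:} $\lambda\in\{0,-1\}$.

\smallskip
Let $U'$ consist of the elements of $U$ whose differences along the edges of $F$ are a common multiple of those in \eqref{eq:similar}. The slopes of $\tilde F$ determine its edge vectors up to a common factor, because it is infinitesimally rigid. So $U'$ is defined over $\QQ(t_e:e\in F)$. Apply Lemma~\ref{lem:dim} over this field to the edge set $A\setminus F$ and the line spanned by $m''$. If $X\subseteq A\setminus F$ is the set of stationary edges, we get
\[
1+|A\setminus F|\le\dim U'_X+|X|\le1+\dim U_{X\cup F}+|X|.
\]
By Claim~1, $X\cup F=A$. Thus all edges of $N\setminus F$ are stationary for $m''$, and $m''$ vanishes on the components of $N\setminus F$ that contain $Y_1$ and $Y_2$. Each of these components meets $V(F)$. Hence they are a single component $Z$, which shares exactly one vertex with $N\setminus Z$. By minimality $|Z|\le2|V(Z)|-2$, and so $|N\setminus Z|\ge2|V(N\setminus Z)|-1$. Then $N\setminus Z$ is an unbalanced tight subset of $A$ containing $f$, contrary to \eqref{eq:disjoint}.
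\end{proof}

\section{Rigid bodies of a symmetric framework}\label{sec:bodies}

We call $\tG$ \emph{closed} if the vertices of every $\CC$-rigid subframework form a clique, and \emph{weakly closed} if this holds for every infinitesimally rigid subframework. In this section, $\tG$ is weakly closed and satisfies the $\Gamma$-count.

A \emph{body} is a maximal clique with at least two vertices. Two cliques with two common vertices have an infinitesimally rigid union, so distinct bodies share at most one vertex. For a body $B$, let $H_B$ be its stabiliser, let $E_B\subseteq E(G)$ be the set of orbits of its edges, and let $\varrho_B$ be the size of a maximal sparse subset of $E_B$. These depend only on the orbit of $B$, and the distinct sets $E_B$ partition $E(G)$.

\begin{lemma}\label{lem:bodies}
The following hold.
\begin{itemize}
\item[(i)] The sum of $\varrho_B$ over the orbits of bodies is $2n-1$, and a union of sparse subsets of distinct sets $E_B$ is sparse.
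\item[(ii)] If $H_B$ is trivial, then $\varrho_B=2|B|-3$.
\item[(iii)] If $H_B$ is non-trivial, then the bodies $gB$ are the sheets of $E_B$, and $\gp{E_B}=H_B$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:circuit}, every circuit has an infinitesimally rigid lift or sheet, and so lies in a single set $E_B$. This gives (i).

For (ii), take a minimally infinitesimally rigid spanning subgraph $L$ of $B$. Distinct edges of $B$ lie in distinct orbits. Suppose that the orbits of $L$ contain a circuit. If the circuit unfolds, then it has a dependent lift inside $B$, and hence inside $L$, which is impossible. Otherwise $B$ contains a sheet with a non-trivial stabiliser, and this stabiliser fixes $B$, which is also impossible. So $\varrho_B\ge2|B|-3$, and the rows of a clique have no larger rank.

For (iii), if $B$ and $gB$ share a free vertex $u$, then they share the set $H_Bu$, and so they are equal.
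\end{proof}

We say that $B$ \emph{blocks} $\chi$ if $H_B$ is non-trivial and $\chi$ is not special for $E_B$. Then $E_B$ has no non-zero $\chi$-motion. By Lemma~\ref{lem:bodies} and Proposition~\ref{prop:sparse}(ii), the rank of $E_B$ on $U^\chi$ is $\varrho_B+1$ if $B$ blocks $\chi$, and is $\varrho_B$ otherwise. Let $\Sigma\supseteq T$ be the set of characters that no body blocks. By Lemma~\ref{lem:bodies}(i) and Proposition~\ref{prop:sparse}(iii),
\begin{equation}\label{eq:Sigma}
\text{the $\chi$-motions of $(\tG,p)$ form a line if $\chi\in\Sigma$, and are zero otherwise.}
\end{equation}
A body is \emph{essential} if it blocks some character. Thus $B$ is essential if and only if $|H_B|\ge5$, or $|H_B|=3$ and $v_0\in B$.

\begin{lemma}\label{lem:flex}
Let $H\le\Gamma$ contain the stabilisers of all essential bodies, except possibly those of one orbit. Suppose that some character in $\Sigma\setminus T$ is trivial on $H$. Then $(\tG,p)$ has an $H$-symmetric flex, and $\tG$ fails the $H$-count.
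\end{lemma}

\begin{proof}
The $H$-invariant velocity fields form the direct sum of the spaces $U^\chi$ with $\chi$ trivial on $H$. Each such $\chi$ is blocked by at most one orbit of bodies. By \eqref{eq:Sigma}, the rank of $E(G)$ on $U^\chi$ is therefore the sum of the ranks of the sets $E_B$: both numbers are $2n$ if $\chi$ is blocked, and $2n-1$ if it is not. Hence $\rank R_H(p)$ is the sum, over the orbits of bodies, of the ranks of the corresponding sets of rows.

None of these summands increases under a small $H$-symmetric perturbation of $p$. If $H_B$ is trivial, the summand is $[\Gamma:H](2|B|-3)$, which is the largest possible value. Otherwise the bodies $gB$ are disjoint apart from $v_0$, and they stay infinitesimally rigid. Each $H$-orbit of them then has exactly the trivial motions that are invariant under $H\cap H_B$, and that fix $v_0$ if $v_0\in B$. The dimension of this space does not depend on the configuration.

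So $\rank R_H(q)\le\rank R_H(p)$ for all $H$-symmetric $q$ near $p$. By \eqref{eq:Sigma}, $\ker R_H(p)$ contains a non-trivial motion, and Lemma~\ref{lem:regular} gives the flex. Taking $q$ to be $H$-generic, we have $\rank R_H(q)<2n_H-d_H$. So the $H$-count fails, by Proposition~\ref{prop:sparse}(i).
\end{proof}

\begin{proposition}\label{prop:closed}
Suppose that $\tG$ is closed, satisfies the $\Gamma$-count, and is not complete. Then one of the following holds.
\begin{itemize}
\item[(A)] Some character outside $T$ is trivial on the stabilisers of all essential bodies.
\item[(B)] There is an essential body $B$ with $v_0\notin B$ such that $H_B\cap H$ is trivial, where $H$ is generated by the stabilisers of the essential bodies outside the orbit of $B$. Moreover, $H$ is non-trivial or $v_0$ exists.
\end{itemize}
In both cases some subgroup satisfies the hypotheses of Lemma~\ref{lem:flex}.
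\end{proposition}

\begin{proof}
We first check the last sentence. In case (A), take the group generated by the stabilisers of the essential bodies. In case (B), take $H$ and a character that is trivial on $H$ and agrees with $\tau$ on $H_B$. This character lies in $\Sigma\setminus T$.

We prove the main assertion by induction on $|V(\tG)|$, for all odd $k$ at once. Assume that (A) fails. The framework is not $\CC$-rigid. Apply Lemma~\ref{lem:secondorder} with a complement that is a direct sum of subspaces of the $U^\chi$. By \eqref{eq:Sigma}, we obtain a non-empty set $\Sigma'\subseteq\Sigma\setminus T$ and a motion
\[
m=(\xi,\eta)=\sum_{\chi\in\Sigma'}m^\chi,\qquad 0\ne m^\chi\in U^\chi,
\]
such that $(\xi_e\eta_e)_e$ lies in the image of $R$.

The characters that are trivial on all essential stabilisers form a subgroup contained in $T$. It does not contain the generator $\tau$, as some character lies outside $T$. So it is trivial, and the essential stabilisers generate $\Gamma$.

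For $\chi\in\Sigma$ and an essential body $B$, there is a unique $\epsilon_B(\chi)\in\{0,1,-1\}$ with $\chi=\tau^{\epsilon_B(\chi)}$ on $H_B$. If $\epsilon_B(\chi)\ne0$, then $v_0\notin B$ and $|H_B|\ge5$. Choose $\chi\in\Sigma'$ so that the set $\mathcal B$ of essential bodies with $\epsilon_B(\chi)\ne0$ is as large as possible. Since $\chi\ne1$, this set is not empty.

Suppose that $\chi_1\chi_2=\chi^2$ with $\chi_1,\chi_2\in\Sigma'$. For $B\in\mathcal B$ we have $\epsilon_B(\chi_1)+\epsilon_B(\chi_2)\equiv2\epsilon_B(\chi)$ modulo $|H_B|\ge5$, and so $\epsilon_B(\chi_1)=\epsilon_B(\chi_2)=\epsilon_B(\chi)$. By maximality, the same holds for the other essential bodies. Hence $\chi_1=\chi_2=\chi$. The component of $(\xi_e\eta_e)_e$ with character $\chi^2$ is therefore $(\xi^\chi_e\eta^\chi_e)_e$, and there is some $m'\in U^{\chi^2}$ with
\[
(Rm')_e=\xi^\chi_e\eta^\chi_e\qquad\text{for all edges }e.
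\]
On a body $B\in\mathcal B$ the motion $m^\chi$ is a translation, so the edges of $E_B$ are stationary. Thus $m'$ is a $\chi^2$-motion of $E_B$. As $B$ blocks $\chi^2$, we see that $m'$ vanishes on $B$.

In each set $E_B$ choose a maximal sparse subset $N_B$. If $H_B$ is non-trivial, let $N_B$ contain a loop whose gain generates $H_B$, so that its sheets have the vertex sets $gB$. By Lemma~\ref{lem:bodies}(i), the union $N$ of these sets is tight and unbalanced. By Proposition~\ref{prop:second}, all $N_B$ with $B\in\mathcal B$ lie in one component $Y$ of the set of edges of $N$ that are stationary for $m^\chi$. This component is tight and $\chi$-translational.

Let $\Delta$ be generated by the stabilisers of the bodies in $\mathcal B$, and let $\Delta_0$ be generated by those of the other essential bodies. Then $\Gamma=\Delta\Delta_0$ and $\Delta\le\gp Y$. Since $\chi$ is faithful on $\gp Y$ and trivial on $\Delta_0$, it follows that
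\[
\gp Y=\Delta,\qquad\Gamma=\Delta\times\Delta_0.
\]
As $\chi\notin T$, either $\Delta_0$ is non-trivial or $v_0$ exists. If $\mathcal B$ is a single orbit, then (B) holds.

Otherwise, let $\tG'$ be the subgraph of $\tG$ induced by the vertices of a sheet of $Y$. It has fewer vertices than $\tG$, it is closed, and it carries a $\Delta$-generic framework with no fixed vertex. It satisfies the $\Delta$-count because $Y$ is tight. It contains at least two bodies of $\tG$, so it is not complete. Its bodies are the intersections $B\cap V(\tG')$ with at least two vertices, and their stabilisers are the groups $H_B\cap\Delta$. Hence its essential bodies are exactly the members of $\mathcal B$ that it contains, and these form one $\Delta$-orbit for each $\Gamma$-orbit in $\mathcal B$.

The stabilisers of these bodies generate $\Delta$, so (A) fails for $\tG'$. By induction, (B) holds for $\tG'$, with a body $B\in\mathcal B$ and a non-trivial group $H'\le\Delta$. Then (B) holds for $\tG$, with the same body and $H=H'\times\Delta_0$.
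\end{proof}

\section{Final combinatorial results}\label{sec:final}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a rotational group of odd order $k\ge3$, and let $(\tG,p)$ be a $\Gamma$-generic framework in the plane, with or without a joint at the centre of rotation. The following are equivalent.
\begin{itemize}
\item[(i)] $(\tG,p)$ is rigid.
\item[(ii)] $(\tG,p)$ is $\CC$-rigid.
\item[(iii)] $\tG$ satisfies the $H$-count for every subgroup $H$ of $\Gamma$.
\end{itemize}
If these conditions fail, then $(\tG,p)$ has an $H$-symmetric flex for some subgroup $H$ whose count fails.
\end{theorem}

\begin{proof}
As long as some $\CC$-rigid subframework contains two non-adjacent vertices, add the orbit of this pair to the edge set. This does not change the set of real or complex configurations near $p$ with the prescribed lengths. The process ends with a closed $\Gamma$-symmetric graph $\tG^*$.

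Suppose that $\tG^*$ is complete. Then (ii) and (i) hold. For $H\le\Gamma$, consider the squared edge length map of $\tG$ on the space of $H$-symmetric complex configurations, which has dimension $2n_H$. Near $p$, its fibre through $p$ is that of the complete graph, and so has dimension at most $d_H$. By the fibre dimension theorem, the generic rank of the map is at least $2n_H-d_H$. Proposition~\ref{prop:sparse}(i) gives (iii).

Suppose that $\tG^*$ is not complete. We claim that, for some $H$, it fails the $H$-count and has an $H$-symmetric flex. If it fails the $\Gamma$-count, this follows from Proposition~\ref{prop:sparse}(i) and Lemma~\ref{lem:regular}, since $p$ is $\Gamma$-generic. Otherwise it follows from Proposition~\ref{prop:closed} and Lemma~\ref{lem:flex}. Both properties pass to the spanning subgraph $\tG$, so (i), (ii) and (iii) all fail.
\end{proof}

\begin{corollary}
For rotational groups of odd order, the rigidity of a symmetry-generic framework depends only on the graph and the group action. It can be decided in deterministic polynomial time, even when the group is part of the input.
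\end{corollary}

\begin{proof}
There are at most $k\le|V(\tG)|$ subgroups. For each of them, a largest sparse set can be found greedily. By the matroid partition theorem, a set is sparse if and only if, whenever one of its edges is doubled, it splits into two independent sets of the frame matroid. This can be tested in polynomial time \cite{Edmonds}.
\end{proof}

For comparison, the results of Section~\ref{sec:circuits} give the following first-order statement, with no bound on $k$.

\begin{corollary}\label{cor:inf}
Let $(\tG,p)$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(i)] It is infinitesimally rigid if and only if $\tG$ satisfies the $\Gamma$-count and, for each character $\chi\notin T$, there is a circuit in $G$ that does not unfold and for which $\chi$ is not special.
\item[(ii)] If $k$ is a prime power and there is no fixed vertex, then it is rigid if and only if it is infinitesimally rigid.
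\end{itemize}
\end{corollary}

\begin{proof}
The $\Gamma$-count is necessary for both kinds of rigidity, so we assume it. Let $N\subseteq E(G)$ be sparse with $2n-1$ edges.

(i) A circuit as described has no non-zero $\chi$-motion, by Theorem~\ref{thm:circuit}. Then neither has $G$, by Proposition~\ref{prop:sparse}(iii). If there is no such circuit, then the rows of every circuit are dependent on $U^\chi$. By Proposition~\ref{prop:sparse}(ii), the rows of $N$ then span all rows, so $G$ has a non-zero $\chi$-motion.

(ii) Adding edges inside infinitesimally rigid subframeworks, we may assume that $\tG$ is weakly closed. Suppose that there is a non-trivial infinitesimal motion, so that $\Sigma\ne T$. Then $k\ne3$, and no body has stabiliser $\Gamma$. So all stabilisers lie in the unique maximal proper subgroup $H$. Some character outside $T$ is trivial on $H$, and Lemma~\ref{lem:flex} gives a flex.
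\end{proof}

\begin{example}
Let $k=5$. Take a fixed vertex $v_0$ and free vertices $a_g,b_g,u_g$ for $g\in\Gamma$. Let the $a_g$ form a clique, let the $b_g$ form a clique, and join each $u_g$ to $a_g$, $b_g$ and $v_0$. The $\Gamma$-count holds: take one loop from each clique and the three edges at $u$.

For Laman's count, replace each clique by a Laman graph. This leaves $29$ edges on $16$ vertices. A minimal violating subgraph has minimum degree at least $3$. So it contains $v_0$ and $s$ of the vertices $u_g$ with all their neighbours, where $3\le s\le5$. If it has $i$ and $j$ vertices in the two cliques, it has at most $2i+2j+3s-6\le2(i+j+s+1)-3$ edges, a contradiction.

By Theorem~\ref{thm:main}, every $\Gamma$-generic realisation is rigid. None is infinitesimally rigid: each clique has rank $1$ on $U^\tau$, so the total rank on this $6$-dimensional space is at most $5$, and $\tau\notin T$.
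\end{example}

\begin{example}
Let $k=35$, and take free vertices $a_g,b_g$ for $g\in\Gamma$. Join $a_g$ to $a_h$ if $g/h$ has order $5$, join $b_g$ to $b_h$ if $g/h$ has order $7$, and join $a_g$ to $b_g$. The $\Gamma$-count holds. So does Laman's count, by Tay's theorem \cite{Tay}, because this is a body-bar graph whose pattern $K_{5,7}$ has three edge-disjoint spanning trees. For the subgroup $H$ of order $5$, however, $n_H=14$, and a sparse set has at most $7+11+7=25$ edges. Hence every $\Gamma$-generic realisation is flexible, and the intermediate subgroups cannot be omitted from Theorem~\ref{thm:main}.
\end{example}

\section{Point groups of even order}\label{sec:even}

In this section, $\Gamma\le O(2)$ is any finite group of even order, so it is a rotational group of even order, a reflection group or a dihedral group. All actions are free on the vertices, and a symmetric realisation is specified by the coordinates of the orbit representatives.

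\begin{theorem}\label{thm:even}
Let $\Gamma$ be a plane point group of even order.
\begin{itemize}
\item[(i)] Some $\Gamma$-symmetric graph has both rigid and flexible $\Gamma$-generic realisations.
\item[(ii)] The following problem is coNP-hard. Given a $\Gamma$-symmetric graph and a non-empty open rational box of coordinates in which the realisations are either all rigid or all flexible, decide whether they are rigid.
\end{itemize}
\end{theorem}

Fix an element $\sigma\in\Gamma$ of order $2$. Let $M$ be a graph in which some vertices are called \emph{anchors} and some other vertices are \emph{marked}. There are at least two anchors, and no edge of $M$ joins two of them. Form a graph $\tG$ on $\Gamma\times V(M)$ from $|\Gamma|$ copies of $M$ by making all copies of the anchors into one clique, and by joining $(g,v)$ to $(g\sigma,v)$ for every marked vertex $v$. A placement $p$ of $M$ gives the realisation $(g,v)\mapsto gp_v$.

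Once the clique is pinned, the rest of the framework falls into $|\Gamma|/2$ independent congruent parts. So it suffices to study the copies $1$ and $\sigma$. We use real coordinates, and write the displaced positions of $(1,v)$ and $(\sigma,v)$ as $p_v+h_v+c_v$ and $\sigma(p_v+h_v-c_v)$, where $c$ and $h$ vanish on the anchors. Subscripts $e$ denote differences along edges of $M$. Consider the system
\begin{equation}\label{eq:trunc}
p_e\cdot c_e=0,\qquad 2p_e\cdot h_e+|c_e|^2=0,\qquad 4(p_v-\sigma p_v)\cdot h_v+|c_v+\sigma c_v|^2=0,
\end{equation}
where $e$ runs over the edges of $M$ and $v$ over the marked vertices.

\begin{lemma}\label{lem:trunc}
If \eqref{eq:trunc} has no non-zero real solution, then the framework is rigid. If it has a non-zero real solution at which its derivative is surjective, then the framework is flexible.
\end{lemma}

\begin{proof}
The images of $1-\sigma$ and $1+\sigma$ are orthogonal. Hence the exact length equations are obtained by adding $h_e\cdot c_e$, $|h_e|^2$ and $|h_v-\sigma h_v|^2$ to the three left-hand sides. Substitute $(c,h)=(\varepsilon\hat c,\varepsilon^2\hat h)$ and divide by $\varepsilon$ or $\varepsilon^2$. The result is \eqref{eq:trunc} for $(\hat c,\hat h)$, plus $\varepsilon^2$ times polynomial terms. If non-zero exact solutions tend to zero, we normalise them by $|\hat c|^2+|\hat h|=1$ and pass to a limit, which proves the first assertion. The second follows from the implicit function theorem.
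\end{proof}

Let $J$ be the rotation by a right angle. Fix a point $P$ with $\sigma P\ne P$, and put $\lambda(f)=f\cdot J(P-\sigma P)$ for $f\in\mathbb{R}^2$. We build $M$ from two kinds of pieces.

A \emph{crank} consists of an anchor at a point $a\notin\{0,P\}$, a marked vertex joined to it, and any number of unmarked \emph{ports}. The marked vertex lies at a point $b$ for which $b-a$ is linearly independent of $b-\sigma b$ and of $P-a$. Each port lies near $P$, and is joined to the anchor and to the marked vertex. On a crank, the solutions of \eqref{eq:trunc} have one parameter $\theta$. We have $c_u=\theta J(p_u-a)$ at each vertex $u$, and $h_u$ is $\theta^2$ times a vector that depends continuously on the coordinates.

A \emph{link} of length $l\in\{2,3\}$ between two cranks is a path $u_0u_1\dots u_l$ from a new port of the first to a new port of the second, with marked interior vertices. We place $u_i$ at $P+\delta(f_1+\dots+f_i)$, where $\delta>0$, the $f_i$ are pairwise independent, and $\lambda(f_i)\ne0$.

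\begin{lemma}\label{lem:link}
Take two cranks with parameters $\theta,\theta'$ and anchors at $a,a'$, where $P-a$ and $P-a'$ are independent. Let $q(\theta,\theta')$ be a non-degenerate real quadratic form, and let $\varepsilon>0$. There is a link of length $2$ whose equations in \eqref{eq:trunc} determine $c$ and $h$ at its interior vertex by invertible linear systems, and leave one equation $Q(\theta,\theta')=0$. Here $Q$ is a quadratic form whose coefficients are within $\varepsilon$ of those of $q$. The same holds for a link of length $3$, with one further free parameter $s$ and with $q+s^2$ in place of $q$. Both statements persist under small perturbations of the coordinates.
\end{lemma}

\begin{proof}
The linear equations say that $c_{u_i}-c_{u_{i-1}}=\vartheta_iJf_i$, where
\[
\sum_i\vartheta_if_i=\theta'(p_{u_l}-a')-\theta(p_{u_0}-a).
\]
This determines $\vartheta_1$ and $\vartheta_2$, and leaves $\vartheta_3$ free if $l=3$. There remain $2l-1$ equations, which are linear in the $2l-2$ coordinates of the vectors $\delta h_{u_i}$ with $0<i<l$. Multiply the equations of the marked vertices by $\delta$. The system then extends continuously to $\delta=0$, where it says that $\delta h_{u_i}$ is replaced by $\beta_iJ(P-\sigma P)$ with
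\[
2\lambda(f_i)(\beta_i-\beta_{i-1})+\vartheta_i^2|f_i|^2=0\quad(1\le i\le l),\qquad\beta_0=\beta_l=0.
\]
The linear part of this system is injective. So for small $\delta$ we can eliminate the unknowns. This leaves one quadratic form, which depends continuously on the coordinates and tends to
\[
Q_0=\sum_i\vartheta_i^2\,\frac{|f_i|^2}{\lambda(f_i)},\qquad\text{where }\ \sum_i\vartheta_if_i=d:=\theta'(P-a')-\theta(P-a).
\]
Regard $q$ as a form in the vector $d$. Choose a $q$-orthogonal basis $f_1,f_2$ with $\lambda(f_i)\ne0$. Since $q(f)$ is homogeneous of degree $2$ and $|f|^2/\lambda(f)$ of degree $1$, we can rescale each $f_i$ by a real factor so that the two agree. For $l=2$ we then have $Q_0=q$. For $l=3$, choose a short vector $f_3$ in a fixed third direction with $\lambda(f_3)>0$, and put $s=\vartheta_3|f_3|/\sqrt{\lambda(f_3)}$. Then $Q_0=q(d-\vartheta_3f_3)+s^2$, which tends to $q(d)+s^2$ as $f_3\to0$. Finally, take $\delta$ small.
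\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
(i) Let $M$ consist of two cranks and one link of length $2$. By Lemmas~\ref{lem:trunc} and~\ref{lem:link}, the form $\theta^2+\theta'^2$ gives an open set of rigid realisations, and $\theta^2-\theta'^2$ gives an open set of flexible ones. Both sets contain $\Gamma$-generic realisations.

(ii) We reduce from $3$-colourability of graphs of maximum degree at most $4$, which is NP-complete \cite{GJS}. Given such a graph $D$, greedily assign one of five types to each vertex so that adjacent vertices have different types. Fix seven anchors for which the vectors $P-a$ are pairwise independent. Take one crank, with parameter $\theta_0$, at the first anchor. For each vertex $i$ of $D$, take a crank $\theta'_i$ at the second anchor, and a crank $\theta_i$ at the remaining anchor that corresponds to the type of $i$. Add links approximating the forms
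\[
(\theta'_i-\theta_0)(\theta'_i-2\theta_0),\qquad(\theta_i-\theta'_i)(\theta_i-2\theta'_i),\qquad s_{ij}^2-(2\theta_i-3\theta_j)(3\theta_i-2\theta_j)
\]
for all vertices $i$ and edges $ij$ of $D$, to within a small absolute constant $\varepsilon$. Only finitely many different cranks and links occur, independently of $D$. So we can fix small rational boxes for their vertices once and for all, and the instance can be written down in polynomial time.

Consider a realisation in the resulting box. If $\theta_0=0$, the equations force all parameters to vanish. Otherwise we scale to $\theta_0=1$. The first two families of equations then say that each $\theta_i$ is close to $1$, $2$ or $4$. These values can be chosen independently, and all roots involved are simple. The equation of an edge $ij$ has no real root $s_{ij}$ if $\theta_i$ and $\theta_j$ are close to the same value, and has two simple real roots otherwise.

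Hence \eqref{eq:trunc} has a non-zero real solution if and only if $D$ is $3$-colourable. At such a solution the derivative is surjective, because the equations are solved successively by simple roots and invertible linear systems. By Lemma~\ref{lem:trunc}, all realisations in the box are flexible if $D$ is $3$-colourable, and all are rigid if it is not.
\end{proof}

For groups of even order, Theorem~\ref{thm:even} does not decide which graphs are rigid in \emph{all} of their symmetry-generic realisations, nor which are $\CC$-rigid. For groups of odd order, it would be interesting to find the dimension of the configuration space of a flexible framework, and to know whether rigidity remains a generic property in three dimensions.

\end{document}
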